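\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Sk}[1]{\mathcal S_{#1}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Avg}{Avg}
\DeclareMathOperator{\spn}{span}

\title[A sharp rank bound for $k$-positive Ricci curvature]
{A sharp rank bound for manifolds with $k$-positive and almost nonnegative Ricci curvature}
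\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C20; Secondary 53C21, 53C24}
\keywords{$k$-positive Ricci curvature, almost nonnegative Ricci curvature,
Hirsch length, macroscopic dimension, Bochner formula}

\begin{document}

\begin{abstract}
We determine the largest possible rank of the fundamental group of a closed
$n$-manifold whose Ricci curvature is both $k$-positive and almost
nonnegative. For $2\leq k\leq n-1$, it equals $\min\{k,n-2\}$. The same
number bounds the first Betti number and the macroscopic dimension of the
universal cover. Neither uniform positivity nor a volume bound is assumed.
The proof extends the Bochner technique from harmonic one-forms to coclosed
coframes modeled on a nilpotent Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^n,g)$ is a closed connected Riemannian manifold with
$n\geq3$. We denote its Ricci eigenvalues by
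$\lambda_1\leq\cdots\leq\lambda_n$ and their partial sums by
\[
  \Sk{k}=\lambda_1+\cdots+\lambda_k .
\]
The condition $\Sk{k}>0$ is called \emph{$k$-positive Ricci
curvature}~\cite{Wo}. It interpolates between positive Ricci curvature and
positive scalar curvature.

If $\Ric\geq0$ and $\Sk{k}>0$ somewhere, the splitting theorem~\cite{CG}
shows that $\pi_1(M)$ is virtually abelian of rank at most $k-1$. A basic
problem is to decide how much of this conclusion survives when negative Ricci
curvature is allowed. For $k=2$, Wolfson~\cite[Conjecture~1]{Wo} proposed
that $\pi_1(M)$ is always virtually free, and so at most one-dimensional at
large scales.

We study the problem for almost nonnegative Ricci curvature, that is, under
the assumption
\begin{equation}\label{eq:almost}
  \diam M\leq D,\qquad \Ric\geq-\kappa g,\qquad 0\leq\kappa D^2\leq\varepsilon,
\end{equation}
with $\varepsilon=\varepsilon(n)$ small. In this class Gromov and Gallot
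proved that $b_1(M)\leq n$; see~\cite{Be}. Kapovitch and Wilking~\cite{KW}
proved that $\pi_1(M)$ is virtually nilpotent of Hirsch length at most $n$.
We write $h(M)$ for this Hirsch length and call it the \emph{rank}. It is at
least the first Betti number of every finite cover of $M$.

Cucinotta and Mondino~\cite[Theorem~1.6]{CM} recovered the bound
$b_1(M)\leq k-1$ from a lower volume bound and a fixed positive lower bound
for a truncated average of $\Sk{k}$. Their $\varepsilon$ depends on both
bounds. For $k=2$ they also have a version without the volume bound, in which
$\Sk{2}$ is uniformly positive on average on every unit
ball~\cite[Theorem~1.3]{CM}. Uniform positivity is essential in these
results. Chen and Zhang~\cite{CZ} recently found $k$-positive metrics on
$\TT^k\times\Sph^m$, for $k,m\geq2$, that converge smoothly to the standard
product. Hence the bound $k-1$, and with it Wolfson's conjecture, fails
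under~\eqref{eq:almost} for every $\varepsilon>0$.

This leaves the question of which bound, if any, follows from
$k$-positivity itself under~\eqref{eq:almost}, beyond the restrictions coming
from positive scalar curvature. The only result in this direction known to us
is local: by~\cite[Theorem~1.2]{CZ}, a metric with three orthonormal parallel
one-forms has a $C^{2,\alpha}$-neighborhood without two-positive metrics. Our
first theorem answers the question.

\begin{theorem}\label{thm:rank}
For every $n\geq3$ there is $\varepsilon=\varepsilon(n)>0$ with the following
property. Let $1\leq k\leq n-1$, and let $(M^n,g)$ satisfy~\eqref{eq:almost}
and $\Sk{k}\geq0$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $h(M)\leq\min\{k,n-2\}$.
\item[(b)] $\Ric\geq0$, $\Sk{k}\equiv0$, and the universal cover is the
Riemannian product of $\RR^{h(M)}$ and a compact manifold.
\end{enumerate}
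In particular, \textup{(a)} holds if $\Sk{k}>0$ at one point.
\end{theorem}

The bound is attained by $k$-positive metrics for every $2\leq k\leq n-1$.
For $k=n-1$, take the product $\TT^{n-2}\times\Sph^2$. For $k\leq n-2$, take
the metrics of Chen and Zhang on $\TT^k\times\Sph^{n-k}$. In
Section~\ref{sec:examples} we transplant the latter to obtain every finitely
generated torsion-free nilpotent group of rank $k$.

Recall that a metric space has \emph{macroscopic dimension} at most $j$ if it
maps continuously to a $j$-dimensional polyhedron with uniformly bounded
fibers.

\begin{corollary}\label{cor:main}
Let $\varepsilon=\varepsilon(n)$ be as in Theorem~\ref{thm:rank}.
\begin{enumerate}
\item[(i)] If $(M^n,g)$ satisfies~\eqref{eq:almost} and $\Sk{k}>0$ for some
$k\leq n-1$, then its universal cover has macroscopic dimension at most
$\min\{k,n-2\}$. If $k=2$, then $\pi_1(M)$ is finite, virtually $\ZZ$, or
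virtually $\ZZ^2$.
\item[(ii)] For $2\leq k\leq n-2$, the manifold $\TT^k\times\Sph^{n-k}$
admits a $k$-positive metric satisfying~\eqref{eq:almost}, but no
$(k-1)$-positive metric satisfying~\eqref{eq:almost}.
\end{enumerate}
\end{corollary}

\begin{proof}
A nilpotent subgroup of finite index in $\pi_1(M)$ acts properly on a
nilpotent Lie group diffeomorphic to $\RR^{h(M)}$. There is an equivariant
map from the universal cover to this group; see Section~\ref{sec:coframe}.
The action on the universal cover is cocompact, so the map is proper and its
fibers are uniformly bounded. A finitely generated nilpotent group of rank at
most two is virtually abelian. Thus (i) follows from Theorem~\ref{thm:rank}.
Part (ii) follows from Theorem~\ref{thm:rank} and~\cite[Theorem~1.1]{CZ}.
\end{proof}

Theorem~\ref{thm:rank} is the limiting case of two integral estimates, which
require no sign condition on $\Sk{k}$. Put $f_\pm=\max\{\pm f,0\}$, write
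$\Avg$ for the mean value over $M$, and set
\[
  r(M)=\begin{cases}
    h(M)&\text{if }h(M)\neq n-1,\\
    n&\text{if }h(M)=n-1.
  \end{cases}
\]

\begin{theorem}\label{thm:estimates}
For every $n\geq3$ there are $\varepsilon=\varepsilon(n)>0$ and $C=C(n)$ such
that every $(M^n,g)$ satisfying~\eqref{eq:almost} obeys
\begin{align}
  \Avg(\lambda_1)_-&\leq C\Avg(\Sk{k})_-
  &&\text{for }1\leq k<r(M),\label{eq:negative}\\
  \Avg\min\bigl\{D^2(\Sk{k})_+,1\bigr\}&\leq C\kappa D^2
  &&\text{for }1\leq k\leq r(M).\label{eq:positive}
\end{align}
\end{theorem}

Together with Bishop--Gromov comparison, \eqref{eq:positive} removes the
volume hypothesis from~\cite[Theorem~1.6(1)]{CM}. It also strengthens the
conclusion there from $b_1(M)\leq k-1$ to $h(M)\leq k-1$.

Some hypothesis like~\eqref{eq:almost} is needed to bound $b_1$, because
connected sums of copies of $\Sph^1\times\Sph^{n-1}$ have two-positive Ricci
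curvature~\cite{Wo}. Our results concern only the class~\eqref{eq:almost}. We
do not decide whether some closed manifold of positive scalar curvature admits
no two-positive metric at all.

The proof starts from the argument in~\cite[Section~6]{CZ}. There the Bochner
formula is summed over harmonic forms that are everywhere nearly orthonormal,
and a trace inequality gives the curvature term a sign. Two difficulties arise
in our setting.

First, the rank may exceed the first Betti number, so there are too few
harmonic forms. We use instead the Maurer--Cartan forms of a map to a
nilmanifold, in a coclosed gauge. These forms are not closed, and their
differentials enter the Bochner formula with the unfavorable sign. An averaged
Koszul formula shows that this term is at most three quarters of the energy
$\mathcal E$ of the forms.

Second, the forms are nearly orthonormal only in the integral sense familiar
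from the work of Colding~\cite{Co}. Pointwise control is not available, since
by examples of Anderson~\cite{An} the manifold need not fiber over a circle.
However, the set where the forms degenerate has measure $O(\mathcal E)$. It
therefore costs only $O(\kappa\mathcal E)$ in the Bochner formula, and this
error is absorbed by the energy. No additive error remains, which is why
uniform positivity is unnecessary.

Section~\ref{sec:prelim} collects the analytic tools and the trace
inequality. Sections~\ref{sec:coframe} and~\ref{sec:bochner} construct the
coframe and establish the Bochner inequality. Both theorems are proved in
Section~\ref{sec:proof}, and Section~\ref{sec:examples} gives the examples.
Appendix~\ref{app:moser} contains a supremum estimate used in
Section~\ref{sec:coframe}.

\section{Analytic and algebraic preliminaries}\label{sec:prelim}

Let $\mu$ be the Riemannian measure normalized to have total mass one. All
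$L^p$ norms refer to $\mu$. The letter $C$ and the constants implicit in
$O(\cdot)$ depend only on $n$. We identify one-forms with vector fields, and
symmetric two-tensors with endomorphisms. In an orthonormal frame, we set
$|\beta|^2=\sum_{i<j}\beta_{ij}^2$ for a two-form and
$|\nabla\omega|^2=\sum_{i,j}(\nabla_i\omega_j)^2$ for a one-form. The
integrated Bochner formula then reads
\begin{equation}\label{eq:bochner}
  \|\nabla\omega\|_2^2+\Avg\Ric(\omega,\omega)
  =\|d\omega\|_2^2+\|d^*\omega\|_2^2 .
\end{equation}

We use two known results. The first is the theorem of Kapovitch and
Wilking~\cite[Corollary~2]{KW}: there are $\varepsilon_0(n)>0$ and an integer
$w(n)$ such that, under~\eqref{eq:almost} with
$\varepsilon\leq\varepsilon_0(n)$, the group $\pi_1(M)$ has a nilpotent
subgroup of index at most $w(n)$ and rank at most $n$.

The second consists of the Poincar\'e and Sobolev inequalities of Li--Yau and
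Gallot; see~\cite{LY,Be}. If $\diam M\leq1$ and $\Ric\geq-g$, then every
smooth function $f$ satisfies
\begin{align}
  \|f-\Avg f\|_2^2&\leq C\|df\|_2^2,\label{eq:poincare}\\
  \|f\|_{2n/(n-2)}^2&\leq C\bigl(\|df\|_2^2+\|f\|_2^2\bigr).\label{eq:sobolev}
\end{align}
Because $\mu$ is normalized, the constants do not involve the volume. Moser
iteration gives the next lemma, which is proved in Appendix~\ref{app:moser}.

\begin{lemma}\label{lem:moser}
Suppose that $\diam M\leq1$ and $\Ric\geq-g$. If a one-form $\omega$
satisfies $d^*\omega=0$, $\|\omega\|_2\leq1$, and $\|d\omega\|_\infty\leq1$,
then $\|\omega\|_\infty\leq C$.
\end{lemma}

We turn to the linear algebra. Let $R$ and $T$ be self-adjoint endomorphisms
of an $n$-dimensional Euclidean space, with eigenvalues
$\lambda_1\leq\cdots\leq\lambda_n$ and $t_1\geq\cdots\geq t_n\geq0$,
respectively. Write $\Sk{j}=\lambda_1+\cdots+\lambda_j$ and $t_{n+1}=0$. We
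have $T=\sum_j(t_j-t_{j+1})P_j$ for orthogonal projections $P_j$ of rank $j$,
and $\tr(P_jR)\geq\Sk{j}$ by Ky Fan's principle. Hence
\begin{equation}\label{eq:rearrangement}
  \tr(TR)\geq\sum_{i=1}^nt_i\lambda_i .
\end{equation}
The following consequence extends the three-dimensional trace estimate
of~\cite[Section~6]{CZ}. A related lemma appears in~\cite[Section~3.1]{CM}.

\begin{lemma}\label{lem:trace}
Let $1\leq k\leq n-1$ and $\theta>0$. If $t_{k+1}\geq\theta$ and
$t_1-t_k\leq\theta/(2n)$, then
\[
  \tr(TR)\geq\frac{\theta}{2n}(\lambda_1)_--(\theta+\tr T)(\Sk{k})_- .
\]
\end{lemma}

\begin{proof}
Suppose first that $\Sk{k}\geq0$. Then $\lambda_i\geq0$ for $i\geq k$, and
\[
  A:=\sum_{i\leq k}(\lambda_i)_-
  \leq\sum_{i\leq k}(\lambda_i)_+\leq n\lambda_{k+1}.
\]
By~\eqref{eq:rearrangement},
\[
  \tr(TR)\geq t_k\Sk{k}+\sum_{i\leq k}(t_i-t_k)\lambda_i+\theta\lambda_{k+1}
  \geq-\frac{\theta}{2n}A+\frac{\theta}{n}A
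  \geq\frac{\theta}{2n}(\lambda_1)_- .
\]
In general, apply this inequality to $R+(\Sk{k})_-\Id$.
\end{proof}

\section{Coclosed nilpotent coframes}\label{sec:coframe}

In this section and the next, we assume that
\begin{equation}\label{eq:standing}
  \begin{gathered}
  \pi_1(M)\text{ is nilpotent of rank }h,\qquad 1\leq h\leq n,\\
  \diam M\leq1,\qquad \Ric\geq-\kappa g,\qquad 0\leq\kappa\leq\kappa_0 .
  \end{gathered}
\end{equation}
The constant $\kappa_0=\kappa_0(n)\in(0,1]$ will be decreased finitely many
times.

The torsion elements of $\pi_1(M)$ form a finite normal subgroup. By Malcev's
theorem~\cite[Chapter~II]{Ra}, the quotient is a cocompact lattice $\Lambda$
in a simply connected nilpotent Lie group $N$ of dimension $h$. Since
$\Lambda\backslash N$ is aspherical, the homomorphism $\pi_1(M)\to\Lambda$ is
induced by a smooth map $M\to\Lambda\backslash N$. We lift it to an
equivariant map $u:\widetilde M\to N$.

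Choose a basis $E_1,\ldots,E_h$ of the Lie algebra $\nn$ with
$[\nn,E_a]\subset\spn\{E_{a+1},\ldots,E_h\}$. The dual left-invariant forms
satisfy
\begin{equation}\label{eq:triangular}
  de^a\in\spn\{e^i\wedge e^j:i<j<a\}.
\end{equation}
This property is preserved when $e^a$ is multiplied by a nonzero constant or
is changed by a linear combination of $e^1,\ldots,e^{a-1}$.

The pullback by $u$ of a left-invariant form descends to $M$. We obtain an
algebra homomorphism
\[
  \Psi:{\textstyle\bigwedge}\nn^*\longrightarrow\Omega^*(M)
\]
that commutes with $d$. It is the nilpotent case of Sullivan's one-minimal
model~\cite{Su}.

\begin{lemma}\label{lem:gauge}
The equivariant map $u$ can be chosen so that $d^*\Psi(\ell)=0$ for every
$\ell\in\nn^*$. Moreover, if $\ell\neq0$ and $d\ell=0$, then
$\Psi(\ell)\neq0$.
\end{lemma}

\begin{proof}
Let $\varphi\in C^\infty(M)$. The map $u\exp(\varphi E_a)$ is again
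equivariant, and its Maurer--Cartan form is
\[
  \Ad_{\exp(-\varphi E_a)}(u^{-1}du)+d\varphi\,E_a .
\]
The image of $\Ad_{\exp(-\varphi E_a)}-\Id$ lies in
$\spn\{E_{a+1},\ldots,E_h\}$. Thus this replacement fixes $\Psi(e^b)$ for
$b<a$ and adds $d\varphi$ to $\Psi(e^a)$. Solving
$d^*d\varphi=-d^*\Psi(e^a)$ successively for $a=1,\ldots,h$ proves the first
assertion.

If $d\ell=0$, then $\ell=d\chi$ for a homomorphism $\chi:N\to\RR$. If also
$\Psi(\ell)=0$, then $\chi\circ u$ is constant, and equivariance gives
$\chi(\Lambda)=0$. Since $\Lambda$ is cocompact, $\chi$ is bounded and hence
zero.
\end{proof}

Fix such a map $u$. The injectivity of $\Psi$ on all of $\nn^*$ is proved
together with the estimates.

\begin{proposition}\label{prop:coframe}
There is a basis $e^1,\ldots,e^h$ of $\nn^*$
satisfying~\eqref{eq:triangular} for which the coclosed forms
$\omega^a=\Psi(e^a)$ are orthonormal in $L^2$. Their energy and Gram matrix,
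\[
  \mathcal E=\sum_{a=1}^h\|\nabla\omega^a\|_2^2,
  \qquad
  G_{ab}=\langle\omega^a,\omega^b\rangle,
\]
satisfy
\begin{equation}\label{eq:coframe}
  \|\omega^a\|_\infty\leq C,\qquad
  \mathcal E\leq C\kappa,\qquad
  \|G-\Id\|_2^2\leq C\mathcal E .
\end{equation}
For all real constants $b_{ij}$, we have
\begin{align}
  \Bigl\|\sum_{i,j}b_{ij}\,\omega^i\otimes\omega^j\Bigr\|_2^2
  &=\bigl(1+O(\sqrt\kappa)\bigr)\sum_{i,j}b_{ij}^2,\label{eq:tensor}\\
  \Bigl\|\sum_{i<j}b_{ij}\,\omega^i\wedge\omega^j\Bigr\|_2^2
  &=\bigl(1+O(\sqrt\kappa)\bigr)\sum_{i<j}b_{ij}^2.\label{eq:wedge}
\end{align}
\end{proposition}

\begin{proof}
We construct the forms one at a time. There are at most $n$ stages, so all
constants remain dimensional. Suppose that $\omega^1,\ldots,\omega^{a-1}$ are
orthonormal in $L^2$ and that
\begin{equation}\label{eq:induction}
  \|\omega^i\|_\infty\leq C,\qquad \|\nabla\omega^i\|_2^2\leq C\kappa
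  \qquad(i<a).
\end{equation}
For $a=1$ this assumption is empty.

\smallskip
\noindent
\emph{Step 1. Products of the earlier forms.}
For $i,j<a$ we have $\Avg G_{ij}=\delta_{ij}$ and
$|dG_{ij}|\leq C(|\nabla\omega^i|+|\nabla\omega^j|)$.
Therefore~\eqref{eq:poincare} gives
\begin{equation}\label{eq:gram}
  \|G_{ij}-\delta_{ij}\|_2^2\leq C\sum_{b<a}\|\nabla\omega^b\|_2^2\leq C\kappa .
\end{equation}
The functions $G_{ij}$ are bounded, so
\[
  \Avg\langle\omega^i\otimes\omega^j,\omega^p\otimes\omega^q\rangle
  =\Avg(G_{ip}G_{jq})=\delta_{ip}\delta_{jq}+O(\sqrt\kappa).
\]
The corresponding pairing of wedge products is
$\Avg(G_{ip}G_{jq}-G_{iq}G_{jp})$. This proves \eqref{eq:tensor}
and~\eqref{eq:wedge} for indices less than $a$. In particular, for small
$\kappa_0$, the forms $\omega^i\wedge\omega^j$ with $i<j<a$ are linearly
independent over $\RR$.

\smallskip
\noindent
\emph{Step 2. Normalization of the next form.}
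Subtract from $e^a$ a combination of $e^1,\ldots,e^{a-1}$ so that $\Psi(e^a)$
is $L^2$-orthogonal to the earlier forms. Suppose that $\Psi(e^a)=0$. Then
$\Psi(de^a)=0$, so $de^a=0$ by~\eqref{eq:triangular} and Step~1. This
contradicts Lemma~\ref{lem:gauge}. We may therefore rescale $e^a$ so that
$\omega^a=\Psi(e^a)$ has $\|\omega^a\|_2=1$.

\smallskip
\noindent
\emph{Step 3. The structure constants.}
Write
\[
  d\omega^a=\sum_{i<j<a}c_{aij}\,\omega^i\wedge\omega^j,
  \qquad
  |c_a|^2=\sum_{i<j<a}c_{aij}^2 .
\]
By~\eqref{eq:induction}, we have
$\|d^*(\omega^i\wedge\omega^j)\|_2\leq C\sqrt\kappa$ for $i,j<a$. Step~1 and
integration by parts yield
\[
  \tfrac12|c_a|^2\leq\|d\omega^a\|_2^2
  =\Avg\langle\omega^a,d^*d\omega^a\rangle\leq C|c_a|\sqrt\kappa .
\]
Hence $|c_a|\leq C\sqrt\kappa$. For small $\kappa_0$, it follows that
$\|d\omega^a\|_\infty\leq C\sqrt\kappa\leq1$.

\smallskip
\noindent
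\emph{Step 4. Completion of the induction.}
Lemma~\ref{lem:moser} now gives $\|\omega^a\|_\infty\leq C$,
and~\eqref{eq:bochner} gives
\[
  \|\nabla\omega^a\|_2^2\leq\|d\omega^a\|_2^2+\kappa\leq C\kappa .
\]
Thus~\eqref{eq:induction} holds for $i=a$. After the last stage, one more
application of Step~1 proves the remaining assertions.
\end{proof}

\section{The averaged Bochner inequality}\label{sec:bochner}

Let $X_a$ be the vector field dual to $\omega^a$. It is divergence free. The
next lemma controls the error caused by the failure of $\omega^a$ to be
closed. It is essential that its constant is less than one.

\begin{lemma}\label{lem:three-quarters}
If $\kappa_0$ is sufficiently small, then
\[
  \sum_{a=1}^h\|d\omega^a\|_2^2\leq\frac34\,\mathcal E .
\]
\end{lemma}

\begin{proof}
Extend $c_{aij}$ antisymmetrically in $i,j$, with $c_{aij}=0$ unless
$a>\max\{i,j\}$. Put $|c|^2=\sum_a\sum_{i<j}c_{aij}^2$. By~\eqref{eq:wedge},
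\begin{equation}\label{eq:d-norm}
  \sum_a\|d\omega^a\|_2^2=\bigl(1+O(\sqrt\kappa)\bigr)|c|^2 .
\end{equation}

Define the averaged connection coefficients
\[
  \Gamma_{iaj}=\Avg\,(\nabla_{X_i}\omega^a)(X_j)
  =\Avg\langle\nabla\omega^a,\omega^i\otimes\omega^j\rangle .
\]
Since $X_i$ is divergence free, $\Avg X_i(G_{aj})=0$. This says that
\begin{equation}\label{eq:skew}
  \Gamma_{iaj}=-\Gamma_{ija}.
\end{equation}
Polarizing~\eqref{eq:wedge}, we also obtain
\[
  \gamma_{aij}:=\Gamma_{iaj}-\Gamma_{jai}
  =\Avg\langle d\omega^a,\omega^i\wedge\omega^j\rangle
  =c_{aij}+O(\sqrt\kappa\,|c|).
\]
By~\eqref{eq:skew}, the numbers $\gamma_{aij}$ determine $\Gamma$ through
Koszul's formula
$2\Gamma_{iaj}=\gamma_{aij}-\gamma_{jia}+\gamma_{iaj}$. Hence
\[
  2\Gamma_{iaj}=c_{aij}-c_{jia}+c_{iaj}+O(\sqrt\kappa\,|c|).
\]
A structure constant vanishes unless its first index is strictly the largest.
Thus at most one of the three displayed constants is nonzero for each triple
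$(i,a,j)$. Squaring and summing over all triples gives
\begin{equation}\label{eq:three-halves}
  |\Gamma|^2:=\sum_{i,a,j}\Gamma_{iaj}^2
  =\frac34\sum_{a,i,j}c_{aij}^2+O(\sqrt\kappa\,|c|^2)
  =\Bigl(\frac32+O(\sqrt\kappa)\Bigr)|c|^2 .
\end{equation}

Finally, the Cauchy--Schwarz inequality and~\eqref{eq:tensor} give
\[
  |\Gamma|^2
  =\sum_a\Avg\Bigl\langle\nabla\omega^a,
    \sum_{i,j}\Gamma_{iaj}\,\omega^i\otimes\omega^j\Bigr\rangle
  \leq\bigl(1+C\sqrt\kappa\bigr)\sqrt{\mathcal E}\,|\Gamma| .
\]
Combining this with \eqref{eq:d-norm} and~\eqref{eq:three-halves}, we find
that
$\sum_a\|d\omega^a\|_2^2\leq(\frac23+C\sqrt\kappa)\mathcal E$.
\end{proof}

\begin{remark}
For an orthonormal left-invariant coframe on a nilmanifold, the error terms
vanish. Equations \eqref{eq:bochner} and~\eqref{eq:three-halves} then give the
familiar value $-|c|^2/2$ for the scalar curvature; compare~\cite{Mi}. In this
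sense, Lemma~\ref{lem:three-quarters} is an averaged form of the negativity of
scalar curvature on nonabelian nilpotent groups.
\end{remark}

We now define the tensor against which the Ricci curvature is tested. When
$h=n-1$, one more direction is available, namely
\[
  \nu=*(\omega^1\wedge\cdots\wedge\omega^{n-1}).
\]
This form is defined up to sign, is orthogonal to every $\omega^a$, and
satisfies $|\nu|^2=\det G$. When $h\neq n-1$, set $\nu=0$. In either case
$|\nabla\nu|\leq C\sum_a|\nabla\omega^a|$ by~\eqref{eq:coframe}.
Applying~\eqref{eq:bochner}, on the orientation cover if necessary, we obtain
\[
  \Avg\Ric(\nu,\nu)\leq C_1\mathcal E
\]
for some $C_1=C_1(n)$. Fix $\theta=\theta(n)\in(0,\frac18]$ with
$2\theta C_1\leq\frac18$, and set
\[
  T=\sum_{a=1}^h\omega^a\otimes\omega^a+2\theta\,\nu\otimes\nu .
\]
Then $T\geq0$ and $\tr T\leq C$ everywhere.

\begin{proposition}\label{prop:bochner}
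The tensor $T$ satisfies
\begin{equation}\label{eq:main-bochner}
  \Avg\tr(T\Ric)\leq-\frac18\,\mathcal E .
\end{equation}
\end{proposition}

\begin{proof}
The forms $\omega^a$ are coclosed. Thus \eqref{eq:bochner} and
Lemma~\ref{lem:three-quarters} give
$\sum_a\Avg\Ric(\omega^a,\omega^a)\leq-\mathcal E/4$. The term involving
$\nu$ contributes at most $\mathcal E/8$.
\end{proof}

\section{The exceptional set and the rank theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimates}]
Write $h=h(M)$ and $r=r(M)$. There is nothing to prove if $h=0$. Both
estimates are invariant under scaling, so we may assume that $D=1/(2w)$, where
$w=w(n)$ is the Kapovitch--Wilking constant.

For $\varepsilon\leq\varepsilon_0(n)$, there is a connected cover of degree at
most $w$ with nilpotent fundamental group of rank $h\leq n$. It is covered by
at most $w$ closed balls of radius $D$, so its diameter is at most $2wD=1$.
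Averages of curvature quantities do not change on a finite cover. Moreover,
$\kappa\leq4w^2\varepsilon$. After passing to this cover and decreasing
$\varepsilon$, we may therefore assume~\eqref{eq:standing}.

Consider the set
\[
  U=\Bigl\{p\in M:\|G(p)-\Id\|_{\mathrm{op}}\leq\frac{\theta}{4n}\Bigr\}.
\]
Chebyshev's inequality and~\eqref{eq:coframe} bound its complement by the
energy:
\begin{equation}\label{eq:exceptional}
  \mu(M\setminus U)\leq C\mathcal E .
\end{equation}
On $U$, the nonzero eigenvalues of $\sum_a\omega^a\otimes\omega^a$ are those
of $G$, and $\frac12\leq\det G\leq2$. If $h=n-1$, the remaining eigenvalue of
$T$ is $2\theta\det G\in[\theta,\frac12]$. Hence the eigenvalues
$t_1\geq\cdots\geq t_n$ of $T$ satisfy
\begin{equation}\label{eq:T-spectrum}
  t_1-t_h\leq\frac{\theta}{2n},\qquad t_r\geq\theta\qquad\text{on }U .
\end{equation}

Suppose that $k<r$. Then $k\leq h$, and~\eqref{eq:T-spectrum} allows us to
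apply Lemma~\ref{lem:trace}. It gives
\[
  \tr(T\Ric)\geq\frac{\theta}{2n}(\lambda_1)_--C(\Sk{k})_-
  \qquad\text{on }U .
\]
Outside $U$, we use only $\Ric\geq-\kappa g$ and $\tr T\leq C$, which give
\[
  \tr(T\Ric)\geq\frac{\theta}{2n}(\lambda_1)_--C\kappa .
\]
Integrating these two inequalities and using \eqref{eq:main-bochner}
and~\eqref{eq:exceptional}, we obtain
\[
  \frac18\,\mathcal E+\frac{\theta}{2n}\Avg(\lambda_1)_-
  \leq C\Avg(\Sk{k})_-+C\kappa\,\mathcal E .
\]
Decrease $\kappa_0$ so that $C\kappa_0\leq\frac18$. The last term is then
absorbed by the first, and~\eqref{eq:negative} follows.

Now suppose that $k\leq r$. The function $\tr\bigl(T(\Ric+\kappa g)\bigr)$ is
nonnegative on $M$. Its mean is at most $C\kappa$ by~\eqref{eq:main-bochner}.
On $U$, \eqref{eq:rearrangement} and~\eqref{eq:T-spectrum} give
\[
  \tr\bigl(T(\Ric+\kappa g)\bigr)\geq\theta\sum_{i\leq k}(\lambda_i+\kappa)
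  \geq\theta(\Sk{k})_+ .
\]
Using~\eqref{eq:exceptional} and $\mathcal E\leq C\kappa$, we conclude that
\[
  \Avg\min\{(\Sk{k})_+,1\}
  \leq\int_U(\Sk{k})_+\,d\mu+\mu(M\setminus U)\leq C\kappa .
\]
Since $D=1/(2w)\leq1$ is a dimensional constant, this
proves~\eqref{eq:positive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Suppose that (a) fails. Then $h(M)>k$ or $h(M)\geq n-1$, and in either case
$k<r(M)$. Since $\Sk{k}\geq0$, estimate~\eqref{eq:negative} gives
$\Ric\geq0$. We may now apply~\eqref{eq:positive} with $\kappa=0$, which gives
$\Sk{k}\equiv0$. By the theorem of Cheeger and Gromoll~\cite{CG}, the
universal cover is the product of a compact manifold and some $\RR^j$, and
$\pi_1(M)$ is virtually $\ZZ^j$. Thus $j=h(M)$.
\end{proof}

\begin{remark}
The restriction $k<r(M)$ in~\eqref{eq:negative} is necessary. The metrics
of~\cite{CZ} on $\TT^k\times\Sph^m$ have $r(M)=k$ and $(\Sk{k})_-=0$. By the
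splitting theorem, they have a negative Ricci eigenvalue somewhere.
\end{remark}

\section{Nilmanifold examples}\label{sec:examples}

We use the following form of~\cite[Theorem~1.1]{CZ}. For $k,m\geq2$ and small
$s>0$, there are metrics $g_s$ on $\TT^k\times\Sph^m$ with $\Sk{k}>0$ that
converge smoothly, as $s\to0$, to the product of the flat and round metrics.
By their construction in~\cite[Section~5]{CZ}, they are invariant under
$\TT^k$.

\begin{proposition}\label{prop:examples}
Let $k,m\geq2$, and let $Y=\Lambda\backslash N$ be a compact nilmanifold of
dimension $k$. For every $\varepsilon>0$, the manifold $Y\times\Sph^m$ admits
a metric that satisfies~\eqref{eq:almost} and has $\Sk{k}>0$.
\end{proposition}

\begin{proof}
Choose a left-invariant coframe $e^1,\ldots,e^k$
satisfying~\eqref{eq:triangular}, and make the usual almost flat rescaling
$e^a_\tau=\tau^{3^a}e^a$. The coefficient of $e^i_\tau\wedge e^j_\tau$ in
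$de^a_\tau$ is a constant multiple of $\tau^{3^a-3^i-3^j}$, and it vanishes
unless $i,j<a$. Thus all structure constants tend to zero as $\tau\to0$. So
does the diameter of $Y$ in the metric $\sum_a(e^a_\tau)^2$.

By invariance, $g_s$ is a quadratic expression in the coordinate forms of
$\TT^k$ and in one-forms on $\Sph^m$, with coefficients depending only on the
point of $\Sph^m$. Replace the coordinate forms by $e^1_\tau,\ldots,e^k_\tau$.
This defines a metric $g_{s,\tau}$ on $Y\times\Sph^m$.

Use the frame dual to the $e^a_\tau$, together with local coordinate fields on
the sphere. In this frame, the coefficients of $g_{s,\tau}$ and all their
derivatives agree with those of $g_s$. The only difference in the curvature
formulas comes from the structure constants. For fixed $s$, the Ricci
eigenvalues of $g_{s,\tau}$ therefore converge uniformly to those of $g_s$ as
$\tau\to0$. Choosing first $s$ and then $\tau$ sufficiently small, we obtain
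\[
  \Sk{k}>0,\qquad \diam(Y\times\Sph^m)\leq5,\qquad
  \Ric\geq-\frac{\varepsilon}{25}\,g_{s,\tau}.\qedhere
\]
\end{proof}

\appendix

\section{The supremum estimate}\label{app:moser}

We prove Lemma~\ref{lem:moser}. Put $v=(1+|\omega|^2)^{1/2}$, so that
$|dv|\leq|\nabla\omega|$. Since $d^*\omega=0$, the Weitzenb\"ock formula is
\[
  \nabla^*\nabla\omega=d^*d\omega-\Ric(\omega).
\]
For $p\geq1$, pair this identity with $v^{2p-2}\omega$ and integrate by parts.
Using $|d\omega|\leq1$ and $\Ric\geq-g$, we get
\begin{align*}
  (2p-1)\Avg\bigl(v^{2p-2}|dv|^2\bigr)
  &\leq\Avg\bigl(v^{2p-2}|\nabla\omega|^2+(2p-2)v^{2p-2}|dv|^2\bigr)\\
  &=\Avg\bigl(\langle d\omega,d(v^{2p-2}\omega)\rangle
     -v^{2p-2}\Ric(\omega,\omega)\bigr)\\
  &\leq\Avg\bigl(v^{2p}+(2p-2)v^{2p-2}|dv|\bigr)\\
  &\leq p\Avg v^{2p}+(p-1)\Avg\bigl(v^{2p-2}|dv|^2\bigr).
\end{align*}
The last step uses $2|dv|\leq1+|dv|^2$ and $v\geq1$. It follows that
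$\|d(v^p)\|_2\leq p\|v^p\|_2$. With $q=n/(n-2)$,
inequality~\eqref{eq:sobolev} applied to $v^p$ gives
\[
  \|v\|_{2pq}\leq(Cp^2)^{1/(2p)}\|v\|_{2p}.
\]
Take $p=q^j$ for $j=0,1,2,\ldots$. The product of the resulting constants
converges, so $\|v\|_\infty\leq C\|v\|_2\leq\sqrt2\,C$. This proves the lemma.

\begin{thebibliography}{99}

\bibitem{An}
M.~T. Anderson, \emph{Hausdorff perturbations of Ricci-flat manifolds and the
splitting theorem}, Duke Math. J. \textbf{68} (1992), 67--82.

\bibitem{Be}
P.~H. B\'erard, \emph{From vanishing theorems to estimating theorems: the
Bochner technique revisited}, Bull. Amer. Math. Soc. \textbf{19} (1988),
371--406.

\bibitem{CG}
J.~Cheeger and D.~Gromoll, \emph{The splitting theorem for manifolds of
nonnegative Ricci curvature}, J. Differential Geom. \textbf{6} (1971),
119--128.

\bibitem{CZ}
H.~Chen and Y.~Zhang, \emph{Metrics with positive Ricci eigenvalue sums on
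$\mathbb T^k\times\mathbb S^m$}, arXiv:2609.15814.

\bibitem{Co}
T.~H. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math.
(2) \textbf{145} (1997), 477--501.

\bibitem{CM}
A.~Cucinotta and A.~Mondino, \emph{On manifolds with almost non-negative Ricci
curvature and integrally-positive $k^{th}$-scalar curvature},
arXiv:2504.06865.

\bibitem{KW}
V.~Kapovitch and B.~Wilking, \emph{Structure of fundamental groups of
manifolds with Ricci curvature bounded below}, arXiv:1105.5955.

\bibitem{LY}
P.~Li and S.-T. Yau, \emph{Estimates of eigenvalues of a compact Riemannian
manifold}, Geometry of the Laplace operator, Proc. Sympos. Pure Math., vol.~36,
Amer. Math. Soc., 1980, 205--239.

\bibitem{Mi}
J.~Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv.
Math. \textbf{21} (1976), 293--329.

\bibitem{Ra}
M.~S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

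\bibitem{Su}
D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. Inst.
Hautes \'Etudes Sci. \textbf{47} (1977), 269--331.

\bibitem{Wo}
J.~Wolfson, \emph{Manifolds with $k$-positive Ricci curvature}, Variational
problems in differential geometry, London Math. Soc. Lecture Note Ser.,
vol.~394, Cambridge Univ. Press, 2011.

\end{thebibliography}

\end{document}
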